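\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,left=30mm,right=30mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sing}{\mathrm{s}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
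\newtheorem{assumption}{Assumption}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Control and the Many-Player Limit for First-Order MFGs]{Optimal Control, Viscosity Solutions, and the Many-Player Limit for First-Order Mean-Field Games with Local Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We connect first-order mean-field game systems with local, non-separable couplings to the games they are meant to describe, in every dimension and for Hamiltonians that are only measurable in time and space. The basis is a theory of convex Hamilton--Jacobi equations with $L^1$ data. The maximal $BV$ subsolution is the value function of a control problem in which the cost of a path is averaged over vanishing translations. Under one-sided bounds on the data, it is also the unique viscosity solution. For Hamiltonians with power growth, weak solutions of the system correspond to Nash equilibria for this cost, and they generate $\epsi$-Nash equilibria of deterministic $N$-player games. This answers two questions of Gomes and \"U\c{c}er. Under semi-strict Lasry--Lions monotonicity, we also derive the system from $N$-player games with interaction range $r$ and viscosity $\nu$: all symmetric approximate equilibria in distributed strategies converge to its unique density when $N^{-1/d}\ll r\ll\nu\ll1$. An example shows that, without the averaging, equilibria may fail to exist for every pointwise version of the cost.
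\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Mean-field games (MFGs) were proposed in~\cite{LL,HMC} as limits of differential games with many small players. They are usually studied through two equations, one for the optimal cost $u$ of an agent and one for the density $m$ of the population. When agents move deterministically and react to the density at their own location, these equations have in general only weak solutions. The link with the game is then unclear, because $m$ is defined almost everywhere while each agent travels on a null set.

We establish this link for the following problem. Exponents $\alpha,\beta>1$, with conjugates $\alpha',\beta'$, are fixed throughout.

\begin{problem}[Mean-Field Game]\label{prob.mfg}
Let $Q:=(0,T)\times\Tt^d$. Let $H\colon Q\times\RR^d\times\RR^+_0\to\RR$ be a Borel function such that $H$ and $D_pH$ are continuous in $(p,m)$. Given a bounded probability density $m_0$ and $u_T\in C^1(\Tt^d)$, find $(m,u)$ such that
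\begin{equation}\label{mfg}
\begin{cases}
-u_t+H(t,x,Du,m)=0,\\
m_t-\div\bigl(mD_pH(t,x,Du,m)\bigr)=0,\\
m(0,\cdot)=m_0,\quad u(T,\cdot)=u_T.
\end{cases}
\end{equation}
\end{problem}

For separable Hamiltonians, weak solutions were constructed by convex duality in~\cite{Card,CG,CGPT}. Gomes and \"U\c{c}er~\cite{GU} used monotone operators to treat non-separable Hamiltonians whose leading terms are separated and independent of $(t,x)$. They singled out a maximal Hamilton--Jacobi subsolution, which may be discontinuous. They asked whether such a maximal subsolution has a viscosity or optimal control characterization, and whether their solutions give $\epsi$-Nash equilibria of $N$-player games.

Three lines of earlier work bear on these questions. The first concerns individual optimality in separable games. Cardaliaguet~\cite{Card} obtained $\epsi$-Nash equilibria when $\alpha>d(\beta-1)$, a condition that makes $u$ continuous. Following Ambrosio and Figalli~\cite{AF}, the papers~\cite{CMS,OPS} show that agents are optimal among paths along which a certain maximal function is integrable.

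The second concerns Hamilton--Jacobi equations with measurable data. Ishii~\cite{Ishii} treated measurable dependence on time. Camilli and Siconolfi~\cite{CS1,CS2} treated locally bounded measurable dependence on space, using Lipschitz test functions and paths transversal to null sets; see also~\cite{BD}. For eikonal equations with $L^p$ data,~\cite{LSZ} develops Monge solutions, which depend on the representative of the data, and a variant based on transversal paths. Example~\ref{ex:cantor} shows that neither representatives nor transversal paths recover the maximal subsolution in our setting.

The third concerns the convergence of $N$-player equilibria. For local couplings, see~\cite{CardConv,Djete}, and~\cite{FGL} for the construction of approximate equilibria; there the limit game has diffusion. For couplings that are continuous in the measure, see~\cite{Fischer} and, in the deterministic case,~\cite{FS}. We know of no convergence theorem whose limit is a first-order game with a local non-separable Hamiltonian.

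We use the solutions of~\cite[Definition~1.1]{GU}, with density in $L^\beta$. Notation is collected in Section~\ref{sec:note}.

\begin{definition}[MFG-Solution]\label{def.mfg}
A pair $(m,u)\in L^\beta(Q;\RR^+_0)\times BV(Q)$ with $Du\in L^1(Q;\RR^d)$ is an \emph{MFG-solution} if, with $b:=-D_pH(t,x,Du,m)$,
\begin{enumerate}
\item $mb$ and $m(u_t^\ac+b\cdot Du)$ are integrable;
\item $u_t^\sing\ge0$ and $-u_t^\ac+H(t,x,Du,m)\le0$ a.e., with equality a.e.\ on $\{m>0\}$;
\item $m_t+\div(mb)=0$ and $m(0,\cdot)=m_0$ in the sense of distributions;
\item $u(T,\cdot)\le u_T$;
\item $\int_Q m\bigl(u_t^\ac+b\cdot(Du-Du_T)\bigr)\ge\int_{\Tt^d}m_0\bigl(u_T-u(0,\cdot)\bigr)$.
\end{enumerate}
\end{definition}

Freezing $m$ in~\eqref{mfg} gives an equation with integrable data, which we study on its own.

\begin{problem}[Hamilton--Jacobi Equation]\label{prob.hj}
Let $F\colon Q\times\RR^d\to\RR$ be a Borel function, convex in its last variable, and let $g\in L^1(\Tt^d)$. Solve
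\[
-u_t+F(t,x,Du)=0\quad\text{in }Q,\qquad u(T,\cdot)=g.
\]
\end{problem}

A \emph{subsolution} of Problem~\ref{prob.hj} is a function $w\in BV(Q)$ such that $w(T,\cdot)\le g$ and
\begin{equation}\label{sub}
Dw\in L^1,\qquad w_t^\sing\ge0,\qquad -w_t^\ac+F(t,x,Dw)\le0\quad\text{a.e.}
\end{equation}
Let $\Lambda(t,x,v):=\sup_p\{-p\cdot v-F(t,x,p)\}$. A \emph{path} is an absolutely continuous curve $\gamma\colon[t,T]\to\Tt^d$. Its usual cost,
\[
J(t,\gamma):=\int_t^T\Lambda(s,\gamma,\dot\gamma)\,ds+g(\gamma(T)),
\]
depends on the values of the data on null sets. With a mollifier $\rho_r$, we therefore set
\begin{equation}\label{avcost}
J_r(t,\gamma):=\int\rho_r(y)J(t,\gamma+y)\,dy,\qquad \bar J(t,\gamma):=\liminf_{r\to0}J_r(t,\gamma).
\end{equation}
The \emph{averaged cost} $\bar J$ is the expected cost of an agent whose position is subject to an infinitesimal random error. It is defined for every path and is insensitive to null sets.

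Let $\mathcal P$ be the countable set of step functions $a\colon[0,T]\to\QQ^d$ with rational switching times. For a step function $a$, put $X^a_{t,x}(s):=x+\int_t^sa$ and $J^a(t,x):=J(t,X^a_{t,x})$. Define
\begin{equation}\label{ustar}
u^*(t,x):=\inf_{a\in\mathcal P}J^a(t,x).
\end{equation}

\begin{definition}[Viscosity Solution]\label{def.visc}
A \emph{test function} is a bounded $\phi\in BV(Q)$ with $D\phi\in L^1$ and $\phi_t^\sing\ge0$. It \emph{touches} a measurable function $U$ \emph{from below} at $z_0=(t_0,x_0)\in(0,T]\times\Tt^d$ if $\phi\le U$ a.e.\ near $z_0$ and $\essliminf_{z\to z_0}(U-\phi)=0$. We call $U$ a \emph{viscosity supersolution} of Problem~\ref{prob.hj} if, whenever this happens, either
\[
\esslimsup_{z\to z_0}\bigl(-\phi_t^\ac+F(z,D\phi)\bigr)\ge0,
\]
or $t_0=T$ and $\esslimsup_{x\to x_0}(\phi(T,x)-g(x))\ge0$. A \emph{viscosity solution} is a subsolution that is also a viscosity supersolution.
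\end{definition}

Returning to Problem~\ref{prob.mfg}, let $L(t,x,v,m):=\sup_p\{-p\cdot v-H(t,x,p,m)\}$. Given $m\in L^\beta(Q;\RR^+_0)$, we write $J[m]$, $J_r[m]$, $\bar J[m]$, and $u^*[m]$ for the objects associated with $F=H(t,x,p,m(t,x))$ and $g=u_T$. We omit the initial time of a path when it is $0$.

\begin{definition}[Nash Equilibrium]\label{def.nash}
A probability measure $\eta$ on paths is a \emph{Nash equilibrium with density} $m\in L^\beta(Q;\RR^+_0)$ if, under $\eta$, the point $\gamma(0)$ has density $m_0$, the point $\gamma(t)$ has density $m(t,\cdot)$ for a.e.\ $t$, and almost every $\gamma$ minimizes $\bar J[m]$ among all paths starting at $\gamma(0)$.
\end{definition}

\begin{problem}[$N$-Player Game]\label{prob.game}
Let $N\ge2$, $r,\sigma\in(0,1/2)$, and $\nu\ge0$. A \emph{strategy} is the law of a controlled process
\[
dX_t=a_t\,dt+\sqrt{2\nu}\,dB_t,\qquad X_0\sim m_0,
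\]
where $B$ is a Brownian motion on a filtered probability space and $a$ is progressively measurable with $\EE\int_0^T|a_t|^{\alpha'}dt<\infty$. Strategies are distributed, that is, the processes of different players are independent. Player $i$ faces the density $n^i(t,x):=\frac1{N-1}\sum_{l\ne i}\rho_r(x-X^l_t)$ and pays
\[
\EE\int\rho_\sigma(y)\Bigl[\int_0^TL\bigl(t,X^i_t+y,a^i_t,n^i(t,X^i_t+y)\bigr)\,dt+u_T(X^i_T+y)\Bigr]dy.
\]
Find a \emph{symmetric $\epsi$-Nash equilibrium}: a strategy such that, when all players use it, none can gain more than $\epsi$ by switching to another.
\end{problem}

We now state our results; the assumptions are listed in Section~\ref{sec:assume}. The first two theorems answer the first question of~\cite{GU}, and the next two answer the second. The last theorem derives~\eqref{mfg} from Problem~\ref{prob.game}.

\begin{theorem}[Control Representation]\label{thm.control}
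Suppose that the Lagrangian is integrable (Assumption~\ref{as.int}). Problem~\ref{prob.hj} has a subsolution if and only if $u^*(0,\cdot)\in L^1(\Tt^d)$. In that case, $u^*$ is the largest subsolution and, for every $t\in[0,T)$ and a.e.\ $x$,
\begin{equation}\label{formula}
u^*(t,x)=\inf_{\gamma(t)=x}\bar J(t,\gamma)=\lim_{r\to0}\ \inf_{\gamma(t)=x}J_r(t,\gamma).
\end{equation}
\end{theorem}

\begin{theorem}[Comparison and Viscosity Characterization]\label{thm.visc}
Suppose that Assumption~\ref{as.int} and the one-sided bounds (Assumption~\ref{as.one}) hold. If $w$ is a subsolution of Problem~\ref{prob.hj} and $U$ is a viscosity supersolution bounded from below, then $w\le U$ a.e. Moreover, $u^*$ is the unique viscosity solution bounded from below.
\end{theorem}

\begin{theorem}[MFG-Solutions and Nash Equilibria]\label{thm.nash}
Suppose that $H$ is convex with power growth (Assumption~\ref{as.growth}).
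\begin{enumerate}[label=(\Roman*)]
\item If $(m,u)$ is an MFG-solution, then so is $(m,u^*[m])$. We have $u\le u^*[m]$, with equality a.e.\ on $\{m>0\}$ and, at $t=0$, a.e.\ on $\{m_0>0\}$. There is a Nash equilibrium with density $m$, almost all of whose paths satisfy
\[
\dot\gamma=b(t,\gamma),\qquad J[m](\gamma)=\bar J[m](\gamma)=u(0,\gamma(0)).
\]
\item If Assumption~\ref{as.lower} holds and $m$ is the density of a Nash equilibrium, then $(m,u^*[m])$ is an MFG-solution.
\item Under semi-strict monotonicity (Assumption~\ref{as.mon}), all MFG-solutions have the same density.
\end{enumerate}
\end{theorem}

Under the hypotheses of~\cite[Theorem~1.8(I)]{GU}, the function $u^*[m]$ is the maximal value function constructed there; see Remark~\ref{rmk.GU}.

\begin{theorem}[Approximate Nash Equilibria]\label{thm.eps}
Suppose that Assumption~\ref{as.growth} holds. Let $(m,u)$ be an MFG-solution and let $\eta$ be given by Theorem~\ref{thm.nash}(I). For every $\epsi>0$ and every sufficiently small $\sigma$, there is $\delta>0$ such that $\eta$ is a symmetric $\epsi$-Nash equilibrium of Problem~\ref{prob.game} with $\nu=0$ whenever $r<\delta$ and $Nr^d>1/\delta$.
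\end{theorem}

\begin{theorem}[Many-Player Limit]\label{thm.limit}
Suppose that Assumptions~\ref{as.growth}, \ref{as.mon}, and~\ref{as.lower} hold. Consider Problem~\ref{prob.game} with $\sigma=r$ and $\nu>0$.
\begin{enumerate}[label=(\Roman*)]
\item For all $N$, $r$, and $\nu$, there is a symmetric $0$-Nash equilibrium.
\item There is an MFG-solution $(m,u^*[m])$ with the following property. Take any symmetric $\epsi_k$-Nash equilibria of games with parameters $(N_k,r_k,\nu_k)$, where
\begin{equation}\label{regime}
\epsi_k\to0,\qquad\nu_k\to0,\qquad r_k/\nu_k\to0,\qquad N_kr_k^d\to\infty.
\end{equation}
Then the density of a player's position converges to $m$ in $L^1(Q)$, and $\EE\|n^i-m\|_{L^1(Q)}\to0$. The cost of each player converges to $\int_{\Tt^d}m_0\,u^*[m](0,\cdot)$.
\end{enumerate}
\end{theorem}

Combining Theorems~\ref{thm.visc}, \ref{thm.nash}, and~\ref{thm.limit} determines both unknowns in all of $Q$.

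\begin{corollary}[Well-Posedness]
Under Assumptions~\ref{as.growth}, \ref{as.mon}, and~\ref{as.lower}, there is exactly one MFG-solution $(m,u)$ in which $u$ is the value function~\eqref{formula} associated with $m$. If $\esssup_QH(\cdot,p,0)<\infty$ for every $p$, it is also the only MFG-solution in which $u$ is a viscosity solution bounded from below.
\end{corollary}

For example, all of these results apply to
\[
H(t,x,p,m)=\Bigl(A_1(t,x)+\frac{A_2(t,x)}{(1+m)^\tau}\Bigr)|p|^\alpha-A_3(t,x)m^{\beta-1}-V(t,x),\qquad0<\tau\le\frac{4(\alpha-1)}\alpha.
\]
Here the $A_i$ are measurable and lie between two positive constants, and $0\le V\in L^{\beta'}(Q)$. Monotonicity follows from the computation in~\cite[Example~2.8]{GU}. The leading term depends on $(t,x,m)$, which~\cite{GU} excludes.

Several of our tools come from earlier work. Averaging a path over translations and bounding the result by a maximal function is the device of~\cite{AF}. Formula~\eqref{ustar} is an envelope in the sense of Nisio~\cite{Nisio}; see~\cite{DKN} for such envelopes in $L^p$. Definition~\ref{def.visc} adapts the essential-limit tests of~\cite{CCKS,CS1}. Showing that a Young measure is trivial by strict monotonicity is standard for elliptic systems~\cite{DHM}.

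The main obstacle in Theorem~\ref{thm.limit} is that smoothing the density does not preserve the monotonicity of a non-separable Hamiltonian. We let one player deviate to a mixture of the equilibrium flow and its own weak limit, moving at the mean velocity of the mixture. Convexity of $L$ makes this cheaper than randomizing between the two flows. The saving is exactly the term needed to produce the Lasry--Lions monotonicity expression.

Some questions remain. Theorem~\ref{thm.limit} treats symmetric equilibria in distributed strategies, and we do not know whether it holds for closed-loop equilibria or without the condition $r\ll\nu$. Our growth assumption also excludes singular congestion.

Section~\ref{sec:prelim} contains the assumptions, three counterexamples, and some tools. Sections~\ref{sec:control}--\ref{sec:limit} prove the five theorems in order.

\section{Preliminaries}\label{sec:prelim}

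\subsection{Notation}\label{sec:note}

We write $z=(t,x)$ and $\RR^+_0=[0,\infty)$. For $w\in BV(Q)$, $Dw$ is the spatial derivative, and $w_t^\ac$ and $w_t^\sing$ are the absolutely continuous and singular parts of $w_t$. We denote by $w(t,\cdot)$ the trace from the right if $t<T$ and from the left if $t=T$. The map $t\mapsto w(t,\cdot)$ is bounded and right-continuous in $L^1(\Tt^d)$.

We fix a smooth, even probability density $\rho$ supported in the unit ball and set $\rho_r=r^{-d}\rho(\cdot/r)$. For a function $\psi$ of $x$ and possibly other variables, $\psi_r$ is its convolution with $\rho_r$ in $x$. Thus
\[
J_r(t,\gamma)=\int_t^T\Lambda_r(s,\gamma,\dot\gamma)\,ds+g_r(\gamma(T)).
\]
If $\ell\colon\RR^d\to\RR$ is convex and superlinear, we set $\hat\ell(\mu,j):=\mu\ell(j/\mu)$ for $\mu>0$, $\hat\ell(0,0):=0$, and $\hat\ell:=+\infty$ otherwise. This function is lower semicontinuous, convex, and positively homogeneous, hence subadditive. The constant $C$ may change from line to line.

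\subsection{Assumptions}\label{sec:assume}

The first two assumptions concern Problem~\ref{prob.hj}.

\begin{assumption}[Integrable Lagrangian]\label{as.int}
We have $F(\cdot,0)\in L^1(Q)$, and $\Lambda(\cdot,v)\in L^1(Q)$ for every $v\in\RR^d$.
\end{assumption}

After changing $F$ on a null subset of $Q$, we may assume that $\Lambda(z,\cdot)$ is finite and convex for every $z$. Then $F(z,p)=\sup_{v\in\QQ^d}\{-p\cdot v-\Lambda(z,v)\}$. Since $\Lambda\ge-F(\cdot,0)$, the cost $J_r(t,\gamma)$ is well defined in $(-\infty,+\infty]$. For each $t$, the integral defining $J^a(t,x)$ converges absolutely for a.e.\ $x$; elsewhere we set $J^a:=+\infty$. Thus $u^*$ is a Borel function.

\begin{assumption}[One-Sided Bounds]\label{as.one}
The function $g$ is bounded from below, and $\esssup_QF(\cdot,p)<\infty$ for every $p\in\RR^d$.
\end{assumption}

By convexity, the last bound is uniform on bounded sets of $p$. The remaining assumptions concern Problem~\ref{prob.mfg}.

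\begin{assumption}[Convexity and Power Growth]\label{as.growth}
The Hamiltonian $H$ is convex in $p$, and there are $C>0$ and $1\le V\in L^{\beta'}(Q)$ such that
\[
\frac1C|p|^\alpha-C\bigl(m^{\beta-1}+V(z)\bigr)\le H(z,p,m)\le C\bigl(|p|^\alpha+V(z)\bigr)-\frac1Cm^{\beta-1}.
\]
\end{assumption}

This follows from~\cite[Assumptions~1 and~2]{GU}. It implies that $L$ is continuous in $(v,m)$ and
\begin{equation}\label{Lgrowth}
\frac1C\bigl(|v|^{\alpha'}+m^{\beta-1}\bigr)-CV(z)\le L(z,v,m)\le C\bigl(|v|^{\alpha'}+m^{\beta-1}+V(z)\bigr).
\end{equation}
Recall that $L(z,v,m)+H(z,p,m)+p\cdot v\ge0$, with equality exactly when $v=-D_pH(z,p,m)$.

\begin{assumption}[Semi-Strict Monotonicity]\label{as.mon}
For a.e.\ $z$ and all $(p_1,m_1)$ and $(p_2,m_2)$, the quantity
\begin{equation}\label{hmon}
\begin{aligned}
&(m_1-m_2)\bigl(H(z,p_2,m_2)-H(z,p_1,m_1)\bigr)\\
&\qquad+\bigl(m_1D_pH(z,p_1,m_1)-m_2D_pH(z,p_2,m_2)\bigr)\cdot(p_1-p_2)
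\end{aligned}
\end{equation}
is non-negative, and it is positive if $m_1\ne m_2$.
\end{assumption}

\begin{assumption}[Lower Bound on the Lagrangian or the Initial Density]\label{as.lower}
Either $H(z,0,m)\le C$ for a.e.\ $z$ and all $m$, or $\essinf m_0>0$.
\end{assumption}

These two correspond to Assumption~$1^+$ and to the alternative 7A/7B in~\cite{GU}.

\subsection{Examples}

The following examples explain the form of our results. They use the theorems, but are not used in their proofs.

\begin{example}[The averaging cannot be omitted]\label{ex:cantor}
Let $d=1$ and $T=2$, and identify $\Tt$ with $[-\frac12,\frac12]$. Put $K_0=[1,2]$. Obtain $K_n$ by keeping, in each interval of $K_{n-1}$, the two closed end subintervals of length $2^{-n}/(n+1)$. Then $K:=\bigcap K_n$ is a null set. The functions $c_n(t):=(n+1)|K_n\cap[t,2]|$ satisfy $|c_n-c_{n+1}|\le2^{-n}$, and $c_n=c_{n+1}$ outside $K_n$.

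Set $w(t,x):=c_n(t)$ for $|x|=2^{-n-1}$ and interpolate linearly in $|x|$. Then $w$ extends continuously to $x=0$, equals $1$ for $t\le1$, vanishes at $t=2$, and
\[
|w_x|\le4,\qquad-1-\log_2(1/|x|)\le w_t\le0.
\]
Moreover, $w$ is locally constant on each open set $\{t\notin K_n,\ |x|<2^{-n-1}\}$. Take
\[
H=\tfrac12(p-w_x)^2+w_t+1-m^2,\qquad m_0=1,\qquad u_T=0.
\]
With $\alpha=2$ and $\beta=3$, all our assumptions hold. So do those of~\cite{GU}, by Lemma~2.6 there. The pair $(1,w)$ is an MFG-solution with $b=0$. By Theorem~\ref{thm.nash}, $u^*[1]=w$, so every agent rests and pays $1$.

Now compute $J$ with any Borel function that agrees with $L(z,v,1)=\frac12v^2-w_xv-w_t$ for $z$ outside a null set $Z$. For $0<\lambda<\frac14$, consider the paths
\[
\gamma_\lambda(t):=(1-t)^+x+\lambda\operatorname{dist}(t,K\cup\{0\}).
\]
If $t\in K_{n-1}\setminus K_n$, then $|\gamma_\lambda(t)|<2^{-n-1}$. Hence $w_t=w_x=0$ at $(t,\gamma_\lambda(t))$ for a.e.\ $t$. By Fubini's theorem, for a.e.\ $\lambda$ the path spends zero time in $Z$. Its cost is then $\frac12\int\dot\gamma_\lambda^2$, which tends to $x^2/2$ as $\lambda\to0$. So $\inf J\le\frac18$ from every starting point, even among paths transversal to a prescribed null set.

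It follows that no equilibrium exists if $\bar J$ is replaced by $J$ in Definition~\ref{def.nash}, whichever representatives are used. Indeed, such an equilibrium would satisfy $J[m](\gamma)\le u^*[m](0,\gamma(0))$ almost surely, and would have finite kinetic energy by~\eqref{Lgrowth}. Lemma~\ref{lem.verify} and Theorem~\ref{thm.nash}(III) would then give $m=1$ and mean cost $1>\frac18$.
\end{example}

\begin{example}[Continuous test functions do not suffice]
Let $d\ge2$, $T=1$, and $g=0$. Since points have zero capacity, there is a non-zero $\psi\in H^1(\Tt^d;[0,1])$ that vanishes on a dense open set $O$. Let $F=|p|^2-\psi-|D\psi|^2$. Then $(1-t)\psi$ is a subsolution, so $(1-t)\psi\le u^*\le J^0$. Thus $u^*$ is non-negative, non-zero, and vanishes on $(0,1)\times O$. In particular, it has no lower semicontinuous representative.

A continuous test function that touches $0$ from below also touches $u^*$ from below at the same point. By Theorem~\ref{thm.visc}, the subsolution $0\ne u^*$ passes all continuous tests.
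\end{example}

\begin{example}[Locality fails without Assumption~\ref{as.one}]
Let $d=2$ and $g=0$. Let $S_k$ be an open neighborhood of the square grid of mesh $1/k$, with $|S_k|\le2^{-k}$. Then $A:=\sum_kk\chi_{S_k}$ lies in every $L^q$ with $q<\infty$. Take $F=|p|^4+A(x)|p|^2-f(x)$ with $f$ continuous, so that $\Lambda\le f+\min(|v|^{4/3},|v|^2/A)$.

A path can reach the $k$-th grid in time $\tau$, follow it for a time $\tau$ to within $1/k$ of a minimum point of $f$, and rest there. Its averaged kinetic cost tends to $0$ as $k\to\infty$. Letting $\tau\to0$ gives $u^*\le(T-t)\min f$, and equality holds because the right-hand side is a subsolution. For $f\equiv1$ the value is $T-t$. Yet near each point this equation coincides with one whose value is $0$. So no condition that is local in space characterizes $u^*$.
\end{example}

\subsection{Flows}

For $\nu\ge0$, let $\mathcal F_\nu$ be the convex set of \emph{flows} $h=(\mu,j)\in L^1(Q;\RR^+_0\times\RR^d)$ such that
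\begin{equation}\label{FP}
\mu_t-\nu\Delta\mu+\div j=0,\qquad\mu(0)=m_0,\qquad j=\mu c,\qquad\mathcal E(h):=\int_Q\mu|c|^{\alpha'}<\infty.
\end{equation}
We set $c=0$ on $\{\mu=0\}$. The curve $t\mapsto\mu(t)$ has a weakly continuous representative with values in probability measures. For smooth $\varphi$ and measurable $A\subset Q$,
\begin{equation}\label{flowfacts}
\int\varphi\,d\mu(T)=\int\varphi m_0+\int_Q(\nu\mu\Delta\varphi+j\cdot D\varphi),\qquad\int_A|j|\le\Bigl(\int_A\mu\Bigr)^{1/\alpha}\mathcal E(h)^{1/\alpha'}.
\end{equation}
The \emph{superposition principle} states that, for each flow, there is a weak solution of $dX_t=c(t,X_t)\,dt+\sqrt{2\nu}\,dB_t$ such that $X_t$ has law $\mu(t)$ for all $t$. See~\cite[Theorem~8.2.1]{AGS} for $\nu=0$ and~\cite[Theorem~2.5]{Trev} for $\nu>0$. We denote the heat kernel on $\Tt^d$ by $\Gamma_s$.

\begin{lemma}\label{lem.flat}
Let $\nu>0$. For any strategy, the law $\mu(t)$ of $X_t$ and the velocity $c(t,x)=\EE[a_t\mid X_t=x]$ define a flow in $\mathcal F_\nu$. Every $(\mu,j)\in\mathcal F_\nu$ satisfies
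\begin{equation}\label{flat}
\|\mu(\cdot,\cdot+y)-\mu\|_{L^1(Q)}\le2|y|+C\sqrt{|y|/\nu}\,\bigl(1+\|j\|_{L^1(Q)}\bigr),
\end{equation}
with $C$ depending only on $d$ and $T$.
\end{lemma}

\begin{proof}
It\^o's formula and Jensen's inequality give~\eqref{FP} in the sense of measures. By Duhamel's formula,
\[
\mu(t)=\Gamma_{\nu s}*\mu(t-s)-\int_0^s\div\bigl(\Gamma_{\nu\theta}*j(t-\theta)\bigr)\,d\theta,\qquad0<s\le t.
\]
Recall that $\|D\Gamma_s\|_{L^1}\le Cs^{-1/2}$. Taking $s=t$ shows that $\mu\in L^1(Q)$, and hence $j\in L^1(Q;\RR^d)$.

Now take $s=|y|$. Translation by $y$ changes the first term by at most $C\sqrt{|y|/\nu}$ in $L^1(\Tt^d)$. The second term has space-time $L^1$ norm at most $C\sqrt{|y|/\nu}\,\|j\|_{L^1}$. The times $t<|y|$ contribute at most $2|y|$.
\end{proof}

\subsection{Sampling and Young Measures}

\begin{lemma}\label{lem.sample}
Let $n$ be the average of $\rho_r(x-X^l)$ over $N-1$ independent, identically distributed points $X^l$, and let $\bar n:=\EE n$. If $\delta:=\|\rho_r\|_\infty/(N-1)\le1$, then
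\begin{equation}\label{sample}
\EE|n-\bar n|^\beta\le C\delta^{\beta/2}(1+\bar n)^{\beta/2},\qquad\frac1C\bar n^{\beta-1}-C\le\EE n^{\beta-1}\le C(1+\bar n^{\beta-1}).
\end{equation}
\end{lemma}

\begin{proof}
The variance of $n$ is at most $\delta\bar n$, which gives the first bound for $\beta\le2$. For $\beta>2$, Rosenthal's inequality~\cite{Ros} gives $\EE|n-\bar n|^\beta\le C((\delta\bar n)^{\beta/2}+\delta^{\beta-1}\bar n)$, which suffices. The upper bound on $\EE n^{\beta-1}$ follows. The lower bound holds because, by Chebyshev's inequality, $n\ge\bar n/2$ with probability at least $1/2$ when $\bar n\ge8$.
\end{proof}

We also use the following facts; see~\cite[Section~3]{Mul}. A weakly convergent sequence $f_k$ in $L^1(Q;\RR^{d+1})$ has a subsequence that generates a Young measure $(\lambda_z)_{z\in Q}$, whose barycenter is the weak limit. A component of $f_k$ converges in measure if the corresponding marginals of $\lambda_z$ are Dirac masses. Write $\langle\Psi\rangle(z):=\int\Psi(z,\cdot)\,d\lambda_z$. If $\Psi$ is a Carath\'eodory function and $\psi_k-\Psi(\cdot,f_k)\to0$ in measure, then
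\begin{align}
\liminf_k\int_Q\psi_k&\ge\int_Q\langle\Psi\rangle&&\text{if }\psi_k\ge0\text{ and }\Psi\ge0,\label{Y1}\\
\lim_k\int_Q\psi_k&=\int_Q\langle\Psi\rangle&&\text{if }(\psi_k)\text{ is equi-integrable}.\label{Y2}
\end{align}

\section{Proof of Theorem~\ref{thm.control}}\label{sec:control}

We first show that subsolutions bound the averaged cost of every path from below. We then prove that $u^*$ is itself a subsolution. Assumption~\ref{as.int} holds throughout this section.

\subsection{Subsolutions Along Paths}

\begin{lemma}\label{lem.lattice}
Let $O\subset Q$ be open. A function $w\in BV(O)$ satisfies~\eqref{sub} in $O$ if and only if
\begin{equation}\label{linear}
w_t+v\cdot Dw+\Lambda(\cdot,v)\ge0\quad\text{in }\mathcal D'(O),\text{ for all }v\in\QQ^d.
\end{equation}
The class of such functions is closed under finite maxima and minima.
\end{lemma}

\begin{proof}
The singular part of~\eqref{linear} reads $w_t^\sing+v\cdot D^\sing w\ge0$ for all $v\in\QQ^d$. This is equivalent to $D^\sing w=0$ and $w_t^\sing\ge0$. Taking the supremum over $v$, the absolutely continuous part is equivalent to $-w_t^\ac+F(z,Dw)\le0$ a.e.

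Fix $v$ and let $\Theta(t,x):=\int_0^t\Lambda(s,x-(t-s)v,v)\,ds$. Then~\eqref{linear} says that $w+\Theta$ is locally non-decreasing under small translations in the direction $(1,v)$. Maxima and minima preserve this property, and they preserve $BV$.
\end{proof}

For a subsolution $w$, define the \emph{defect}
\begin{equation}\label{defect}
e(z,v):=\bigl[\Lambda(z,v)+F(z,Dw)+v\cdot Dw\bigr]+\bigl[w_t^\ac-F(z,Dw)\bigr].
\end{equation}
Outside a null set of $z$, both brackets are non-negative for all $v$.

\begin{lemma}\label{lem.path}
Let $w$ be a subsolution. For every $r$, every $t\in[0,T)$, and every path $\gamma$,
\begin{equation}\label{pathineq}
J_r(t,\gamma)-w_r(t,\gamma(t))\ge\int_t^Te_r(s,\gamma,\dot\gamma)\,ds\ge0.
\end{equation}
\end{lemma}

\begin{proof}
In this proof, redefine $w(T,\cdot):=g$. Since $w_t^\sing\ge0$ and the terminal trace is at most $g$,
\[
w_r(s_2,x)-w_r(s_1,x)\ge\int_{s_1}^{s_2}(w_t^\ac)_r(s,x)\,ds\qquad\text{for all }x\text{ and }0\le s_1<s_2\le T.
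\]
For a partition $t=t_0<\dots<t_n=T$, a telescoping sum therefore gives
\[
g_r(\gamma(T))-w_r(t,\gamma(t))\ge\sum_l\int_{t_l}^{t_{l+1}}\Bigl[(w_t^\ac)_r(s,\gamma(t_l))+Dw_r(t_{l+1},\gamma(s))\cdot\dot\gamma(s)\Bigr]ds.
\]
The integrand is bounded in absolute value by $C_r(\|w_t^\ac(s,\cdot)\|_{L^1}+|\dot\gamma(s)|)$. As the mesh tends to $0$, it converges for a.e.\ $s$ to $(w_t^\ac)_r+\dot\gamma\cdot(Dw)_r$ evaluated at $(s,\gamma(s))$, because $s\mapsto w(s,\cdot)$ is right-continuous in $L^1$. We pass to the limit by dominated convergence and add $\int_t^T\Lambda_r(s,\gamma,\dot\gamma)\,ds$.
\end{proof}

\subsection{Dynamic Programming}

\begin{proof}[Proof of Theorem~\ref{thm.control}]
\textbf{Step 1:} Translations are continuous in $L^1$. Hence $J^a(t,\cdot)\in L^1(\Tt^d)$ depends continuously on $t\in[0,T]$ and on the switching times of $a$. Consequently, $u^*(t,\cdot)\le J^a(t,\cdot)$ a.e.\ for every $\QQ^d$-valued step function $a$, even if its switching times are irrational.

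Fix $0\le t<s<T$ and $v\in\QQ^d$. Apply this to the control that equals $v$ before time $s$ and $a\in\mathcal P$ afterwards. Taking the infimum over $a$, we get, for a.e.\ $x$,
\begin{equation}\label{dpp}
u^*(t,x)\le\int_t^s\Lambda(\theta,x+(\theta-t)v,v)\,d\theta+u^*(s,x+(s-t)v).
\end{equation}

\medskip\noindent\textbf{Step 2:} Observe that
\begin{equation}\label{Jra}
J_r(t,X^a_{t,x})=(J^a)_r(t,x).
\end{equation}
If $w$ is a subsolution, Lemma~\ref{lem.path} gives $w_r\le(J^a)_r$. Letting $r\to0$, we obtain
\begin{equation}\label{below}
w(t,\cdot)\le u^*(t,\cdot)\le J^0(t,\cdot)\quad\text{a.e., for every }t\in[0,T).
\end{equation}
In particular, $u^*(0,\cdot)$ is integrable.

\medskip\noindent\textbf{Step 3:} Conversely, let $u^*(0,\cdot)$ be integrable. Then~\eqref{dpp} with $t=0$ and $v=0$, together with $u^*\le J^0$, bounds $u^*(s,\cdot)$ in $L^1$ uniformly in $s$. By~\eqref{dpp}, for each $v\in\QQ^d$ the map
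\[
t\mapsto u^*(t,\cdot+tv)+\int_0^t\Lambda(\theta,\cdot+\theta v,v)\,d\theta
\]
is non-decreasing and bounded in $L^1(\Tt^d)$. Therefore $u^*_t+v\cdot Du^*+\Lambda(\cdot,v)$ is a finite non-negative measure on $Q$. Taking for $v$ the zero vector and the coordinate vectors shows that $u^*\in BV(Q)$. Lemma~\ref{lem.lattice} now gives~\eqref{sub}.

Since $J^0(t,\cdot)\to g$ in $L^1$ as $t\to T$, the terminal trace of $u^*$ is at most $g$. So $u^*$ is a subsolution, and it is the largest by~\eqref{below}. Its right trace at any $t<T$ is at most the slice~\eqref{ustar}, by~\eqref{below}, and at least that slice, by~\eqref{dpp}. Thus the two meanings of $u^*(t,\cdot)$ agree.

\medskip\noindent\textbf{Step 4:} Fix $t$, and let $x$ be a Lebesgue point of $u^*(t,\cdot)$ and of $J^a(t,\cdot)$ for all $a\in\mathcal P$. By Lemma~\ref{lem.path},
\[
\inf_{\gamma(t)=x}J_r(t,\gamma)\ge(u^*)_r(t,x)\to u^*(t,x).
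\]
By~\eqref{Jra}, $J_r(t,X^a_{t,x})\to J^a(t,x)$ for each $a\in\mathcal P$. These two facts give both equalities in~\eqref{formula}.
\end{proof}

\section{Proof of Theorem~\ref{thm.visc}}\label{sec:visc}

Let $C_0:=\esssup F(\cdot,0)$. The function $\underline w:=\essinf g-C_0(T-t)$ is a subsolution. By Theorem~\ref{thm.control}, $u^*$ is the largest subsolution and is bounded from below. It suffices to prove the comparison statement and to show that $u^*$ is a viscosity supersolution.

\begin{proof}[Proof of Theorem~\ref{thm.visc}]
\textbf{Comparison.} Suppose that $w>U$ on a set of positive measure. By Lemma~\ref{lem.lattice}, we may replace $w$ by $\min(\max(w,\underline w),\underline w+k)$ with $k$ large. We may thus assume that $w$ is bounded.

Let $\theta(t):=-\epsi/(t+\epsi^2)$. For small $\epsi>0$,
\[
M:=\esssup_Q(w+\theta-U)\in(0,\infty),\qquad\esssup w+\theta(0)-\essinf U<0.
\]
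By compactness, $M$ is the essential upper limit of $w+\theta-U$ at some $z_0\in\bar Q$. The second inequality forces $t_0>0$. Thus the test function $\phi:=w+\theta-M$ touches $U$ from below at $z_0$. However,
\[
-\phi_t^\ac+F(z,D\phi)\le-\min\theta'<0\quad\text{a.e.},\qquad\phi(T,\cdot)\le g-M.
\]
This contradicts Definition~\ref{def.visc}.

\medskip\noindent\textbf{Supersolution property.} Suppose that $\phi$ touches $u^*$ from below at $z_0$ and that both alternatives in Definition~\ref{def.visc} fail. Then there are $\delta>0$ and a small $R\in(0,t_0)$ such that
\[
\phi\le u^*\quad\text{and}\quad-\phi_t^\ac+F(z,D\phi)\le-\delta\qquad\text{a.e.\ in }O:=Q\cap B_R(z_0).
\]
In addition, either $t_0+R<T$, or $t_0=T$ and $\phi(T,\cdot)\le g-\delta$ a.e.\ in $B_R(x_0)$.

Let $K:=\|\phi\|_\infty+1$. Choose a smooth $\psi$ with $|\psi|\le K$ that equals $K$ near $z_0$ and $-K$ outside $B_{R/2}(z_0)$. Set $\phi^\lambda:=(1-\lambda)\phi+\lambda\psi$. By convexity and Assumption~\ref{as.one}, for small $\lambda>0$,
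\[
-(\phi^\lambda)_t^\ac+F(z,D\phi^\lambda)\le-(1-\lambda)\delta+\lambda C\le0\quad\text{a.e.\ in }O,\qquad\phi^\lambda\le\phi+\delta.
\]
Moreover, $\phi^\lambda\le u^*$ in $O\setminus B_{R/2}(z_0)$. By Lemma~\ref{lem.lattice}, the function equal to $\max(u^*,\phi^\lambda)$ in $O$ and to $u^*$ elsewhere is a subsolution. Since $\phi^\lambda\ge\phi+\lambda$ near $z_0$, it exceeds $u^*$ on a set of positive measure. This contradicts maximality.
\end{proof}

\section{Proof of Theorem~\ref{thm.nash}}\label{sec:nash}

We integrate~\eqref{pathineq} over a population of paths and let $r\to0$. Assumption~\ref{as.growth} holds throughout this section. Given $m\in L^\beta(Q;\RR^+_0)$, we take $F=H(z,p,m(z))$ and $g=u_T$. Assumption~\ref{as.int} then follows from~\eqref{Lgrowth}. We put
\[
W:=m^{\beta-1}+V,\qquad W^*:=\sup_{0<r<1/2}W_r.
\]
By the Hardy--Littlewood maximal inequality, $W^*\in L^{\beta'}(Q)$.

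\subsection{Integrating over Paths}

A \emph{plan on $[s,T]$} is a probability measure $\eta$ on paths such that $\iint|\dot\gamma|^{\alpha'}dt\,d\eta<\infty$, the point $\gamma(s)$ has a bounded density $\mu_s$, and the time marginals have a density $\mu\in L^\beta((s,T)\times\Tt^d)$. The density $\mu$ need not equal $m$.

\begin{lemma}\label{lem.plan}
Let $\eta$ be a plan on $[s,T]$. Then $J_r[m](s,\cdot)\to J[m](s,\cdot)$ both $\eta$-a.e.\ and in $L^1(\eta)$. If $w$ is a subsolution with defect $e$, then
\begin{equation}\label{calib}
0\le\iint_s^Te(t,\gamma,\dot\gamma)\,dt\,d\eta\le\int J[m](s,\gamma)\,d\eta-\int_{\Tt^d}\mu_s\,w(s,\cdot).
\end{equation}
\end{lemma}

\begin{proof}
Outside a null set $Z\subset Q$, we have $\Lambda_r(z,v)\to\Lambda(z,v)$ for all rational $v$, and hence for all $v$ by convexity. Since the marginals have a density, $\eta$-a.e.\ path spends zero time in $Z$. Moreover, $|\Lambda_r(z,v)|\le C(|v|^{\alpha'}+W^*(z))$, and
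\[
\iint W^*(t,\gamma(t))\,dt\,d\eta=\int\mu W^*<\infty.
\]
Dominated convergence gives the first claim.

Enlarge $Z$ so that $(w_t^\ac)_r\to w_t^\ac$ and $(Dw)_r\to Dw$ outside $Z$. Then $e_r\to e$ there for all $v$. Integrating~\eqref{pathineq} against $\eta$ and applying Fatou's lemma gives~\eqref{calib}.
\end{proof}

\begin{lemma}[Verification]\label{lem.verify}
Let $\eta$ be a plan on $[0,T]$ with density $m$ and initial density $m_0$. Suppose that
\begin{equation}\label{verify}
\int J[m]\,d\eta\le\int_{\Tt^d}m_0\,w(0,\cdot),
\end{equation}
where either $w$ is a subsolution, or $w=u^*[m]$ and Assumption~\ref{as.lower} holds. Then $(m,w)$ is an MFG-solution, and the conclusions of Theorem~\ref{thm.nash}(I) hold for $u=w$ and this $\eta$.
\end{lemma}

\begin{proof}
Write $u^*=u^*[m]$. We first check that $u^*$ is a subsolution in the second case. If $H(z,0,m)\le C$, then $\min u_T-C(T-t)$ is a subsolution. If $\essinf m_0>0$, then~\eqref{verify} and $u^*\le J^0$ give $u^*(0,\cdot)\in L^1$. Either way, Theorem~\ref{thm.control} applies.

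By~\eqref{calib}, equality holds in~\eqref{verify}, and both brackets in~\eqref{defect} vanish for $dt\,d\eta$-a.e.\ $(t,\gamma)$. Thus $\dot\gamma=b(t,\gamma)$, with $b=-D_pH(z,Dw,m)$, and $w_t^\ac=H(z,Dw,m)$ a.e.\ on $\{m>0\}$. It follows that $(m,mb)\in\mathcal F_0$ and
\begin{equation}\label{identities}
m(w_t^\ac+b\cdot Dw)=-mL(z,b,m),\qquad\int J[m]\,d\eta=\int_Qm\bigl(L(z,b,m)+b\cdot Du_T\bigr)+\int m_0u_T.
\end{equation}
These identities give item~(1) of Definition~\ref{def.mfg} and turn~\eqref{verify} into item~(5). Hence $(m,w)$ is an MFG-solution.

Since $w(0,\cdot)\le u^*(0,\cdot)$, the same argument applies to $u^*$. Equality in~\eqref{verify} for both functions gives $w(0,\cdot)=u^*(0,\cdot)$ a.e.\ on $\{m_0>0\}$.

By convexity, $\tilde w:=w+\frac tT(u^*-w)$ is a subsolution with the same initial trace as $w$, and
\[
\tilde w_t^\ac-H(z,D\tilde w,m)\ge(u^*-w)/T\ge0\quad\text{a.e.}
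\]
The argument above, applied to $\tilde w$, shows that the left-hand side vanishes a.e.\ on $\{m>0\}$. So $w=u^*$ there.

Finally, Lemma~\ref{lem.plan} and~\eqref{formula} give $J[m](\gamma)=\bar J[m](\gamma)\ge u^*(0,\gamma(0))$ for $\eta$-a.e.\ $\gamma$. Both sides have the same integral, so they agree almost surely. By~\eqref{formula}, $\eta$ is a Nash equilibrium.
\end{proof}

\subsection{Equivalence and Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm.nash}]
\textbf{Item (I).} The first identity in~\eqref{identities} holds for $w=u$, by item~(2) of Definition~\ref{def.mfg}. Item~(1) and~\eqref{Lgrowth} then give $(m,mb)\in\mathcal F_0$. The superposition principle provides a plan $\eta$ with density $m$ and $\dot\gamma=b(t,\gamma)$. The second identity in~\eqref{identities} holds for this plan, so item~(5) is~\eqref{verify}. We conclude by Lemma~\ref{lem.verify}.

\medskip\noindent\textbf{Item (II).} Let $\eta$ be a Nash equilibrium. By~\eqref{Jra}, $\bar J[m](X^a_{0,x})=J^a(0,x)$ for a.e.\ $x$ and all $a\in\mathcal P$. Hence, for $\eta$-a.e.\ $\gamma$,
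\[
\frac1C\int_0^T|\dot\gamma|^{\alpha'}dt-C\int_0^TW^*(t,\gamma)\,dt-C\le\bar J[m](\gamma)\le u^*[m](0,\gamma(0))\le J^0(0,\gamma(0)).
\]
Integration shows that $\eta$ is a plan. By Lemma~\ref{lem.plan},~\eqref{verify} holds with $w=u^*[m]$, and Lemma~\ref{lem.verify} applies.

\medskip\noindent\textbf{Item (III).} Let $(m_i,u_i)$, $i=1,2$, be MFG-solutions, with velocities $b_i$ and plans $\eta_i$ from item~(I). Set $H_i:=H(z,Du_i,m_i)$. Apply~\eqref{calib} with the density $m_i$, the subsolution $u_i$, and the plan $\eta_l$. Drop the second bracket in~\eqref{defect} and cancel the integrable term $m_lL(z,b_l,m_i)$. This shows that the integrand below is integrable and that
\[
\int_Qm_l\bigl(H_i+b_l\cdot Du_i\bigr)\le\int u_T\,dm_l(T)-\int m_0u_i(0,\cdot).
\]
Equality holds for $i=l$. Add the two inequalities with $i\ne l$ and subtract the two equalities. The right-hand sides cancel, and we obtain
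\[
\int_Q\Bigl[(m_1-m_2)(H_2-H_1)-(m_1b_1-m_2b_2)\cdot(Du_1-Du_2)\Bigr]\le0.
\]
The integrand is~\eqref{hmon}, so $m_1=m_2$ a.e.
\end{proof}

\begin{remark}\label{rmk.GU}
In~\cite[Theorem~1.8(I)]{GU}, maximality is among subsolutions $w$ that satisfy four integrability conditions. Under the hypotheses of that theorem, all four are automatic, so the maximal function there is $u^*[m]$.

Indeed, $\frac1C|Dw|^\alpha\le w_t^\ac+CW$ gives $Dw\in L^\alpha$ and $(w_t)^-\in L^{\beta'}$. By~\cite[Assumption~3]{GU}, $(-w_t+H(z,Dw,0))^+\le C(|Dw|^{\alpha/\beta'}+W)\in L^{\beta'}$. Lastly, $e\ge\frac1C|Dw|^\alpha-C|v|^{\alpha'}-CW$. Apply~\eqref{calib} on $[s,T]$ to the translated equilibrium paths $t\mapsto\gamma(t-s)+y$. This bounds $\int_s^T\!\int m(t-s,x-y)|Dw|^\alpha$ uniformly in $(s,y)$.
\end{remark}

\section{Proof of Theorem~\ref{thm.eps}}\label{sec:eps}

Fix $\sigma$. For $n\in L^\beta(Q;\RR^+_0)$, define the optimal cost and the mean regret of $\eta$ by
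\[
U[n](x):=\inf_{\gamma(0)=x}J_\sigma[n](\gamma),\qquad\mathcal R_\sigma(n):=\int J_\sigma[n]\,d\eta-\int m_0U[n].
\]
By~\eqref{Lgrowth}, with $\kappa(n):=C_\sigma(1+\|n\|_{L^\beta}^{\beta-1})$,
\begin{equation}\label{Jsigma}
\frac1C\int_0^T|\dot\gamma|^{\alpha'}dt-\kappa(n)\le J_\sigma[n](\gamma)\le C\int_0^T|\dot\gamma|^{\alpha'}dt+\kappa(n).
\end{equation}
Hence $|U[n]|\le\kappa(n)$ and $0\le\mathcal R_\sigma(n)\le C+2\kappa(n)$. For $\gamma\in W^{1,\alpha'}$, the cost $J_\sigma[n](\gamma+x)$ is continuous in $(n,x)$, by dominated convergence. So $U$ and $\mathcal R_\sigma$ are Borel functions.

\begin{lemma}\label{lem.usc}
If $n_k\to m$ in $L^\beta(Q)$, then $\limsup_k\mathcal R_\sigma(n_k)\le\mathcal R_\sigma(m)$.
\end{lemma}

\begin{proof}
The first term of $\mathcal R_\sigma(n_k)$ converges, by~\eqref{Jsigma} and dominated convergence. By Fatou's lemma, it remains to show that $\liminf_kU[n_k](x)\ge U[m](x)$ for each $x$.

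Take paths $\gamma_k$ that are optimal for $U[n_k](x)$ up to $1/k$. By~\eqref{Jsigma}, along a subsequence realizing the lower limit, they converge weakly in $W^{1,\alpha'}$ to a path $\gamma$ starting at $x$. For $R>0$, set
\[
L^R(z,v):=\sup_{|p|\le R}\{-p\cdot v-H(z,p,m)\},\qquad\omega_k:=\sup_{|p|\le R}|H(z,p,n_k)-H(z,p,m)|.
\]
Then $\omega_k\to0$ in $L^1(Q)$ and $L(z,v,n_k)\ge L^R(z,v)-\omega_k$. Therefore
\[
J_\sigma[n_k](\gamma_k)\ge\int_0^T(L^R)_\sigma(t,\gamma_k,\dot\gamma_k)\,dt+(u_T)_\sigma(\gamma_k(T))-\|\rho_\sigma\|_\infty\|\omega_k\|_{L^1}.
\]
The integrand is continuous in $(x,v)$, convex in $v$, and bounded below by an integrable function of $t$. So the integral is weakly lower semicontinuous~\cite{Ioffe}. Let $k\to\infty$, and then $R\to\infty$ by monotone convergence. This gives $\liminf_kJ_\sigma[n_k](\gamma_k)\ge J_\sigma[m](\gamma)\ge U[m](x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.eps}]
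By Lemmas~\ref{lem.path} and~\ref{lem.plan} and Theorem~\ref{thm.nash}(I),
\[
\mathcal R_\sigma(m)\le\int J_\sigma[m]\,d\eta-\int m_0u_\sigma(0,\cdot)\to0\qquad\text{as }\sigma\to0.
\]
Fix $\sigma$ with $\mathcal R_\sigma(m)\le\epsi/3$. By Lemma~\ref{lem.usc} and the growth of $\kappa$, there is $K$ such that
\[
\mathcal R_\sigma(n)\le2\epsi/3+K\|n-m\|_{L^\beta}^\beta\qquad\text{for all }n.
\]
Let all players use $\eta$. By independence, player $i$ pays $\EE\int J_\sigma[n^i]\,d\eta$, while any deviation costs at least $\EE\int m_0U[n^i]$. The gain is thus at most $\EE\mathcal R_\sigma(n^i)$. Since $\EE n^i=m_r$, Lemma~\ref{lem.sample} gives
\[
\EE\|n^i-m\|_{L^\beta}^\beta\le C(Nr^d)^{-\beta/2}+C\|m_r-m\|_{L^\beta}^\beta
\]
when $Nr^d$ is large. This is at most $\epsi/(3K)$ when $r$ and $1/(Nr^d)$ are small enough.
\end{proof}

\section{Proof of Theorem~\ref{thm.limit}}\label{sec:limit}

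We reformulate the game in terms of flows and solve it. We then derive uniform estimates, test the equilibrium against mixed flows, and pass to the limit.

\subsection{Finding Symmetric Equilibria}

Suppose that the opponents of player $i$ use a strategy with flow $f\in\mathcal F_\nu$. The law of $n^i(t,\cdot)$ depends only on $f$. Define
\[
L^f(t,x,v):=\int\rho_r(y)\,\EE L\bigl(t,x+y,v,n^i(t,x+y)\bigr)\,dy
\]
and, for $h=(\mu,j)\in\mathcal F_\nu$,
\[
\Phi^f(h):=\int_Q\hat L^f(z,h)+\int(u_T)_r\,d\mu(T).
\]
By independence and Jensen's inequality, a strategy with flow $h$ costs at least $\Phi^f(h)$. The feedback strategy given by the superposition principle costs exactly $\Phi^f(h)$. So a symmetric $\epsi$-Nash equilibrium with flow $f$ and cost $\mathcal C$ satisfies
\begin{equation}\label{nashflow}
\Phi^f(f)\le\mathcal C\le\Phi^f(h)+\epsi\qquad\text{for all }h\in\mathcal F_\nu.
\end{equation}
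Conversely, a flow $f$ that minimizes $\Phi^f$ yields a symmetric $0$-Nash equilibrium.

\begin{proof}[Proof of Theorem~\ref{thm.limit}, item (I)]
Here $N$, $r$, and $\nu$ are fixed. Since $0\le n^i\le\|\rho_r\|_\infty$, there is $\kappa\in L^1(0,T)$ such that, for all flows $f,f'$ with densities $\mu,\mu'$,
\begin{gather}
\tfrac1C|v|^{\alpha'}-\kappa(t)\le L^f\le C|v|^{\alpha'}+\kappa(t),\label{Lf1}\\
|L^f-L^{f'}|\le N\|\mu(t)-\mu'(t)\|_{L^1}\bigl(C|v|^{\alpha'}+\kappa(t)\bigr).\label{Lf2}
\end{gather}
The second bound compares the two product measures in total variation. By~\eqref{Lf1}, there is $E_0$ such that, for every $f$, flows with $\mathcal E>E_0$ cost more than the heat flow $(\Gamma_{\nu t}*m_0,0)$.

Let $\mathcal K:=\{h\in\mathcal F_\nu:\mathcal E(h)\le E_0\}$, a closed convex subset of $L^1$. Its densities are precompact in $L^1(Q)$. Indeed, by~\eqref{flat} they are uniformly close to their spatial mollifications, and these are bounded in $W^{1,1}(Q)$ by~\eqref{FP}. By~\eqref{flowfacts}, the fluxes are equi-integrable. Thus $\mathcal K$ is weakly compact and metrizable, and weak convergence in $\mathcal K$ implies strong convergence of the densities.

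By~\eqref{Lf2} and dominated convergence, $f\mapsto\Phi^f(h)$ is continuous on $\mathcal K$. We claim that $f\mapsto\Phi^f(f)$ is lower semicontinuous. Let $f_k\rightharpoonup f$. Along a subsequence, Egorov's theorem gives $\|\mu_k(t)-\mu(t)\|_{L^1}\to0$ uniformly on sets $S\subset(0,T)$ of nearly full measure. By~\eqref{Lf1} and~\eqref{Lf2},
\[
\int_Q\hat L^{f_k}(z,f_k)\ge\int_{S\times\Tt^d}\hat L^f(z,f_k)-\int_{(0,T)\setminus S}\kappa-o(1).
\]
The first term on the right is convex and, by Fatou's lemma, strongly lower semicontinuous in $f_k\in\mathcal K$. It is therefore weakly lower semicontinuous. The terminal cost is continuous by~\eqref{flowfacts}. Letting $S$ exhaust $(0,T)$ proves the claim.

The function $\Phi^f(f)-\Phi^f(h)$ on the compact convex set $\mathcal K\times\mathcal K$ is thus lower semicontinuous in $f$, concave in $h$, and zero for $h=f$. Ky Fan's inequality~\cite{Fan} gives $f\in\mathcal K$ for which it is non-positive for all $h\in\mathcal K$. By the choice of $E_0$, this $f$ minimizes $\Phi^f$ over $\mathcal F_\nu$.
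\end{proof}

\subsection{Uniform Estimates}

Now take equilibria as in~\eqref{regime}, with flows $f_k=(m_k,j_k)$ and costs $\mathcal C_k$. We drop the index $k$ from $r$ and $\nu$. We write $n_k$ for the random density seen by a player, and set
\[
\bar n_k:=\EE n_k=(m_k)_r,\qquad L_k:=L^{f_k},\qquad\Phi_k:=\Phi^{f_k}.
\]
For large $k$,~\eqref{Lgrowth} and~\eqref{sample} give
\begin{equation}\label{Lk}
\tfrac1C\bigl(|v|^{\alpha'}+(\bar n_k^{\beta-1})_r\bigr)-CV_r\le L_k\le C\bigl(|v|^{\alpha'}+(\bar n_k^{\beta-1}+V)_r\bigr).
\end{equation}

\begin{proposition}\label{prop.est}
The sequences $\mathcal E(f_k)$ and $\|\bar n_k\|_{L^\beta}$ are bounded, and
\begin{equation}\label{close}
\|m_k-\bar n_k\|_{L^1(Q)}\to0,\qquad\EE\|n_k-\bar n_k\|_{L^\beta(Q)}^\beta\to0.
\end{equation}
Moreover, for each $R>0$,
\begin{equation}\label{local}
\sup_{|v|\le R}\bigl|L_k(z,v)-L(z,v,m_k(z))\bigr|\to0\quad\text{in measure on }Q.
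\end{equation}
\end{proposition}

\begin{proof}
Use~\eqref{nashflow} with the heat flow, whose density is at most $\|m_0\|_\infty$. By~\eqref{Lk} and the symmetry of $\rho$,
\[
\frac1C\Bigl(\mathcal E(f_k)+\int_Q\bar n_k^\beta\Bigr)\le C\int_Q\bigl(\bar n_kV+\bar n_k^{\beta-1}\bigr)+C.
\]
Young's inequality gives the two bounds, and then~\eqref{flowfacts} bounds $j_k$ in $L^1$. Since $r/\nu\to0$,~\eqref{flat} yields
\begin{equation}\label{shift}
\sup_{|y|\le r}\|m_k(\cdot,\cdot+y)-m_k\|_{L^1(Q)}\to0.
\end{equation}
The same then holds for $\bar n_k$. Together with~\eqref{sample}, this proves~\eqref{close}.

Let $Y$ have density $\rho_r$ and be independent of $n_k$, and write $z':=(t,x+Y)$. Then $L_k(z,v)=\EE L(z',v,n_k(z'))$. We claim that
\[
\zeta_k:=\sup_{|v|\le R}\bigl|L(z',v,n_k(z'))-L(z,v,\bar n_k(z))\bigr|
\]
tends to $0$ in measure, for the product of Lebesgue measure and probability.

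Fix $M$. Outside a set of measure $C/M$, both $n_k(z')$ and $\bar n_k(z)$ are at most $M$. Their difference tends to $0$ in measure, by~\eqref{close} and~\eqref{shift}. The map $z\mapsto L(z,\cdot,\cdot)$ belongs to $L^1(Q;C(\bar B_R\times[0,M]))$, where translations are continuous. Each $L(z,\cdot,\cdot)$ is uniformly continuous on $\bar B_R\times[0,M]$. These facts prove the claim.

By~\eqref{Lgrowth}, $\zeta_k$ is bounded in $L^{\beta'}$ of the product measure. Hence $\int_Q\EE\zeta_k\to0$. This is~\eqref{local} with $\bar n_k$ in place of $m_k$. By~\eqref{close} and the same uniform continuity, we may replace $\bar n_k$ by $m_k$.
\end{proof}

By Proposition~\ref{prop.est} and~\eqref{flowfacts}, the sequence $f_k$ is equi-integrable. Pass to a subsequence that converges weakly in $L^1$ and generates a Young measure $\lambda_z$ in the variables $(n,\xi)\in\RR^+_0\times\RR^d$. By lower semicontinuity of $\mathcal E$, the weak limit is a flow $f=(m,mb)\in\mathcal F_0$. We have $\bar n_k\rightharpoonup m$ in $L^\beta(Q)$, and $m_k(T)\rightharpoonup m(T)$ by~\eqref{flowfacts}.

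By~\eqref{Y1}, the integrals of $\langle n^\beta\rangle$ and $\langle|\xi|^{\alpha'}/(n+\delta)^{\alpha'-1}\rangle$ are bounded uniformly in $\delta>0$. Thus $\lambda_z$ is concentrated on $\{n>0\}\cup\{(0,0)\}$. From now on, $v:=\xi/n$, with $v:=0$ if $n=0$.

\subsection{Mixing Flows}

Let $h=(\mu,\mu c)\in\mathcal F_0$ with $\mu\in L^\beta(Q)$. For $\tau>0$, define the \emph{gain from mixing} by
\begin{equation}\label{gain}
G^\tau(z,n,\xi):=\frac1\tau\Bigl[\hat\ell(n,\xi)+\tau\hat\ell(h(z))-\hat\ell\bigl((n,\xi)+\tau h(z)\bigr)\Bigr],\qquad\ell:=L(z,\cdot,n).
\end{equation}
It is non-negative by subadditivity, and it vanishes at $(n,\xi)=(0,0)$.

\begin{proposition}\label{prop.mix}
Set
\[
\mathcal A:=\int_Q\langle nL(z,v,n)\rangle+\int u_T\,dm(T),\qquad\mathcal B(h):=\int_Q\mu\langle L(z,c,n)\rangle+\int u_T\,d\mu(T).
\]
These numbers are finite and, for every $\tau>0$,
\begin{equation}\label{mix}
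\mathcal A+\int_Q\langle G^\tau\rangle\le\mathcal B(h),\qquad\mathcal A\le\liminf_k\mathcal C_k\le\limsup_k\mathcal C_k\le\mathcal B(h).
\end{equation}
\end{proposition}

\begin{proof}
The flow $h_k(t):=\Gamma_{\nu t}*h(t)$, written $h_k=(\mu_k,\mu_kc_k)$, belongs to $\mathcal F_\nu$. Use~\eqref{nashflow} with the competitor $(f_k+\tau h_k)/(1+\tau)$. By homogeneity, this gives
\begin{equation}\label{mixk}
\Phi_k(f_k)+\int_QG_k\le\Phi_k(h_k)+(1+1/\tau)\epsi_k,
\end{equation}
where
\[
G_k:=\frac1\tau\bigl[\hat L_k(z,f_k)+\tau\hat L_k(z,h_k)-\hat L_k(z,f_k+\tau h_k)\bigr]\ge0.
\]
We pass to the limit in each of the three terms.

\medskip\noindent\textbf{The competitor.} We have $h_k\to h$ in $L^1$ and $\mu_k\to\mu$ in $L^\beta$. By~\eqref{Lk} and Jensen's inequality,
\[
|\hat L_k(z,h_k)|\le C\,\Gamma_{\nu t}*(\mu|c|^{\alpha'})+C\mu_k(\bar n_k^{\beta-1}+V)_r.
\]
The first term converges in $L^1$. The second is the product of a convergent sequence in $L^\beta$ and a bounded sequence in $L^{\beta'}$. So the right-hand side is equi-integrable, and it tends to $0$ in measure on $\{\mu=0\}$. On $\{\mu>0\}$, we have $c_k\to c$ in measure and can use~\eqref{local}. Consequently,
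\begin{equation}\label{compet}
\hat L_k(z,h_k)-\mu L(z,c,m_k)\to0\quad\text{in measure on }Q.
\end{equation}
Now~\eqref{Y2} gives $\Phi_k(h_k)\to\mathcal B(h)\in\RR$.

\medskip\noindent\textbf{The equilibrium.} Let $\chi\in C_c((0,\infty)\times\RR^d;[0,1])$. Where $\chi(f_k)\ne0$, the density $m_k$ is bounded above and away from zero, and $j_k/m_k$ is bounded. Take $C$ so large that $L+CV\ge0$. By~\eqref{local}, we can apply~\eqref{Y1} with
\[
\psi_k=\chi(f_k)\bigl(\hat L_k(z,f_k)+Cm_kV_r\bigr),\qquad\Psi=\chi(n,\xi)\,n\bigl(L(z,v,n)+CV\bigr).
\]
Let $\chi$ increase to $1$ on $\{n>0\}$. Since $\int_Qm_kV_r=\int_Q\bar n_kV\to\int_QmV$, we obtain $\liminf_k\Phi_k(f_k)\ge\mathcal A>-\infty$.

\medskip\noindent\textbf{The gain.} Where $\chi(f_k)\ne0$, the density of $f_k+\tau h_k$ is bounded away from zero, so its velocity is at most $C(1+|h_k|)$. By~\eqref{local} and~\eqref{compet}, $\chi(f_k)(G_k-G^\tau(z,f_k))\to0$ in measure. Using~\eqref{Y1} and letting $\chi$ increase to $1$, we get $\liminf_k\int_QG_k\ge\int_Q\langle G^\tau\rangle$.

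\medskip
Inserting these limits in~\eqref{mixk} and in~\eqref{nashflow} proves~\eqref{mix}.
\end{proof}

\subsection{Passing to the Limit}

\begin{proof}[Proof of Theorem~\ref{thm.limit}, item (II)]
\textbf{Step 1: strong convergence.} Apply Proposition~\ref{prop.mix} with $h=f=(m,mb)$. The terminal terms cancel. By convexity, $G^\tau$ increases to a limit $G^0$ as $\tau\downarrow0$. Monotone convergence gives
\begin{equation}\label{I}
\int_Q\langle I\rangle\le0,\qquad I:=nL(z,v,n)-mL(z,b,n)+G^0.
\end{equation}
We compute $I$ at a fixed $z$, which we omit from the notation.

Let $n>0$ and $\ell=L(\cdot,n)$. The last term in~\eqref{gain} is
\[
\hat\ell\bigl((n,\xi)+\tau f\bigr)=(n+\tau m)\,\ell\Bigl(v+\frac{\tau m}{n+\tau m}(b-v)\Bigr).
\]
Its right derivative at $\tau=0$ is $m\ell(v)+m\ell'(v;b-v)$, where $\ell'$ is the one-sided directional derivative. There is a subgradient $-p$ of $\ell$ at $v$ such that $\ell'(v;b-v)=-p\cdot(b-v)$. For this $p$, we have $v=-D_pH(p,n)$ and $\ell(v)=-p\cdot v-H(p,n)$. Hence $I=(n-m)\ell(v)+mp\cdot(b-v)$, that is,
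\begin{equation}\label{Iformula}
I=(m-n)H(p,n)+p\cdot(mb-\xi),\qquad\xi=-nD_pH(p,n).
\end{equation}
If $(n,\xi)=(0,0)$, then $I=-mL(b,0)$. In this case~\eqref{Iformula} holds with $p$ a maximizer in the definition of $L(b,0)$.

Choose $q$ with $b=-D_pH(q,m)$. The affine function
\[
(n,\xi)\mapsto(n-m)H(q,m)+q\cdot(\xi-mb)
\]
has zero mean under $\lambda_z$, whose barycenter is $(m,mb)$. Adding it to~\eqref{Iformula} gives
\[
(n-m)\bigl(H(q,m)-H(p,n)\bigr)+\bigl(nD_pH(p,n)-mD_pH(q,m)\bigr)\cdot(p-q).
\]
This is~\eqref{hmon}. By Assumption~\ref{as.mon}, $\langle I\rangle(z)\ge0$, and equality forces $n=m(z)$ for $\lambda_z$-a.e.\ $(n,\xi)$. By~\eqref{I}, equality holds for a.e.\ $z$. Therefore $m_k\to m$ in measure and, by equi-integrability, in $L^1(Q)$. By~\eqref{close}, also $\EE\|n_k-m\|_{L^1}\to0$.

\medskip\noindent\textbf{Step 2: identification of the limit.} Since $n=m$ almost surely,
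\[
\mathcal B(h)=\int_Q\mu L(z,c,m)+\int u_T\,d\mu(T).
\]
Jensen's inequality gives $\mathcal B(f)\le\mathcal A$. By~\eqref{mix}, $\mathcal C_k\to\mathcal B(f)$, and $\mathcal B(f)\le\mathcal B(h)$ for every $h\in\mathcal F_0$ with density in $L^\beta$.

Take $a_1,\dots,a_K\in\mathcal P$, and compute $J^a$ with the density $m$. Partition $\Tt^d$ into Borel sets $A_l$ on which $J^{a_l}(0,\cdot)$ is the smallest of these $K$ functions. Define
\[
\mu^l(t,x):=(m_0\chi_{A_l})\Bigl(x-\int_0^ta_l\Bigr),\qquad h:=\sum_{l=1}^K(\mu^l,\mu^la_l).
\]
Then $h\in\mathcal F_0$ has bounded density. By subadditivity, $\mathcal B(h)\le\int m_0\min_lJ^{a_l}(0,\cdot)$. Exhausting $\mathcal P$, we obtain
\[
\mathcal B(f)\le\int m_0\,u^*[m](0,\cdot).
\]
The superposition principle gives a plan $\eta$ with density $m$ and $\int J[m]\,d\eta=\mathcal B(f)$. By Lemma~\ref{lem.verify}, $(m,u^*[m])$ is an MFG-solution, and the last inequality is an equality.

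\medskip\noindent\textbf{Step 3: conclusion.} Sequences satisfying~\eqref{regime} exist by item~(I), so an MFG-solution exists. Its density is unique by Theorem~\ref{thm.nash}(III). Every subsequence of a given sequence of equilibria thus has a further subsequence with the same limits, and the whole sequence converges.
\end{proof}

\end{document}
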